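\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bara{B\'ar\'any}
\def\cara{Carath\'eodory}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbf{S}}
\def\zero{{\bf 0}}
\def\one{{\bf 1}}
\def\conv{\operatorname{conv}}
\def\cone{\operatorname{cone}}
\def\aff{\operatorname{aff}}
\def\rk{\operatorname{rk}}
\def\cl{\operatorname{cl}}

\title[An anchored colourful Carath\'eodory theorem]{An anchored colourful Carath\'eodory theorem\\ and its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $d+1$ finite sets, or colours, $\S_1,\ldots,\S_{d+1}$ in $\R^d$. A {\em transversal} consists of one point of each colour. {\bara}'s theorem provides a transversal whose convex hull contains the origin $\zero$, and its hypothesis was weakened by Arocha et al., by Holmsen et al., and by Meunier and Deza. We give a condition that is necessary and sufficient: there is a transversal $Z$ such that $\zero\in\conv(Z\cup\S_i\cup\S_j)$ for all $i\neq j$. The theorem contains both {\bara}'s theorem and the existence of Nash equilibria in two-player games. We prove that the associated search problem is PPAD-complete, while {\bara}'s case was recently solved in expected polynomial time. The proof extends to matroids, and it places in PPAD the search problems for the very colourful theorem and for the ray condition of Meunier and Deza. We also show that, in the topological colourful Helly theorem of Kalai and Meshulam, the resulting face can be required to contain any prescribed independent set.
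\end{abstract}
\maketitle

\section{Colourful {\cara} theorems}

Throughout, $d\geq1$ and a {\em colour} is a non-empty finite set of points of $\R^d$. Points carry their colour as a label, so that different colours are disjoint. A set is {\em colourful} if no two of its points have the same colour. For $d+1$ colours, a {\em transversal} is a colourful set of $d+1$ points, and its convex hull is a {\em colourful simplex}. We write $\S_I=\bigcup_{i\in I}\S_i$ and $[N]=\{1,\ldots,N\}$. The starting point is {\bara}'s theorem.

\begin{theorem}[\cite{Bar82}]\label{thmB}
If each of the colours $\S_1,\ldots,\S_{d+1}$ contains $\zero$ in its convex hull, then some colourful simplex contains $\zero$.
\end{theorem}

\noindent
Arocha et al.\ and Holmsen et al.\ found that single colours can be replaced by pairs. The result is known as the very colourful theorem.

\begin{theorem}[\cite{AB+09,HPT08}]\label{thmVC}
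If $\zero\in\conv(\S_i\cup\S_j)$ for $1\leq i<j\leq d+1$, then some colourful simplex contains $\zero$.
\end{theorem}

\noindent
Meunier and Deza allowed a pair to miss the origin, provided that it is suitably placed with respect to a third colour.

\begin{theorem}[\cite{MD}]\label{thmMD}
Suppose that for each pair $i\neq j$ in $[d+1]$ there is $k\notin\{i,j\}$ such that every $x\in\S_k$ satisfies $tx\in\conv(\S_i\cup\S_j)$ for some real $t<1$. Then some colourful simplex contains $\zero$.
\end{theorem}

\noindent
We show that a pair may borrow a point from every other colour, as long as the borrowed points are fixed in advance. We call these points {\em anchors}.

\begin{theorem}\label{thmA}
Let $\S_1,\ldots,\S_{d+1}$ be colours in $\R^d$. Some colourful simplex contains $\zero$ if and only if there is a transversal $Z$ such that
$$\zero\in\conv(Z\cup\S_i\cup\S_j)\qquad\mbox{for }1\leq i<j\leq d+1.$$
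\end{theorem}

\noindent
Necessity is clear. In the other direction, suppose that no colourful simplex contains $\zero$. Theorem~\ref{thmVC} then says that two colours can be strictly separated from $\zero$ by one hyperplane. Theorem~\ref{thmA} says that, for {\em every} transversal $Z$, two colours can be so separated together with $Z$.

The following configuration illustrates the difference. Let $U$ be a $d\times d$ matrix with positive entries and columns $U_1,\ldots,U_d$, and set
\begin{equation}\label{eq:nash}
\S_i=\{e_i,-U_i\}\quad(i=1,\ldots,d),\qquad \S_{d+1}=\{\one\},\qquad Z=\{e_1,\ldots,e_d,\one\},
\end{equation}
where $\one$ is the all-ones vector. Since $\zero\in\conv(Z\cup\{-U_i\})$ for $i\leq d$, Theorem~\ref{thmA} applies. For $d\geq5$ and generic $U$, the points of any two colours are linearly independent and their span contains no third colour, so Theorems~\ref{thmB}--\ref{thmMD} do not apply. The colourful simplices containing $\zero$ describe the symmetric Nash equilibria of the game with cost matrix $U$.

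{\bara} and Onn~\cite{BO97} asked how hard it is to find the simplex in Theorem~\ref{thmB}. Meunier, Mulzer, Sarrabezolles and Stein~\cite{MMSS17} placed this problem in PPAD and in PLS, and Hajiaghayi~\cite{Haj26} recently solved it in expected polynomial time. Less is known for the generalizations. The algorithm of~\cite{MD} repeatedly looks for a second colourful simplex. That step is PPAD-complete in general~\cite{MS18}, and no polynomial bound is known on the number of repetitions. For a given $Z$, the condition of Theorem~\ref{thmA} can be checked by solving $\binom{d+1}{2}$ linear programs, and we determine the complexity of the search problem.

\begin{theorem}\label{thmC}
Assume that the points have rational coordinates.
\begin{enumerate}
\item[(a)] Given the colours and a transversal $Z$ as in Theorem~\ref{thmA}, finding a colourful simplex containing $\zero$ is PPAD-complete. It remains so if each colour has at most two points.
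\item[(b)] Finding a colourful simplex containing $\zero$ is in PPAD under the condition of Theorem~\ref{thmVC}, of Theorem~\ref{thmMD}, or of Corollary~\ref{corD} below.
\end{enumerate}
\end{theorem}

\noindent
Theorems~\ref{thmB}--\ref{thmA} all follow from one statement, in which the number of colours is arbitrary and the anchors are allowed to vary. Let $M$ be a matroid on the set $[N]$ of colours. A set of points is {\em independent} if it is colourful and its set of colours is independent in $M$.

\begin{theorem}\label{thmG}
Let $\S_1,\ldots,\S_N$ be colours in $\R^d$, let $M$ be a matroid on $[N]$ of rank greater than $d$, and let $B$ be independent in $M$. Suppose that each flat $F$ of rank at most $d-1$ is assigned a colourful set $V_F\subseteq\S_B$ in such a way that
\begin{enumerate}
\item[(i)] $\zero\in\conv(V_F\cup\S_{[N]\setminus F})$ for all $F$, and
\item[(ii)] $V_F\cup V_{F'}$ is colourful whenever $F\subseteq F'$.
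\end{enumerate}
Then some independent set of points contains $\zero$ in its convex hull.
\end{theorem}

\noindent
With $V_F=\emptyset$ for all $F$, this is Holmsen's theorem~\cite{Hol16} for point configurations, which contains the matroidal colourful {\cara} theorem of Kalai and Meshulam~\cite{KM05}. Varying anchors yield the following scale-invariant extension of Theorem~\ref{thmMD}.

\begin{corollary}\label{corD}
Let $\S_1,\ldots,\S_{d+1}$ be colours in $\R^d$, and let $K_P=\cone(\S_P)$. Suppose that for each pair $P$ of colours, either $\zero\in\conv(\S_P)$, or some colour is contained in $K_P\cup(-K_P)$ and meets $-K_P$. Then some colourful simplex contains $\zero$.
\end{corollary}

\noindent
Anchors can also be added to the topological colourful Helly theorem. A simplicial complex is {\em $d$-Leray} over a field if the reduced homology of each of its induced subcomplexes vanishes in dimensions $d$ and higher.

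\begin{theorem}\label{thmH}
Let $X$ be a $d$-Leray complex on a finite set $V$, and let $M$ be a matroid on $V$ whose independent sets are all faces of $X$. For every independent set $Z$, there is a face $\tau$ of $X$ with $Z\subseteq\tau$ and $\rk(V\setminus\tau)\leq d$.
\end{theorem}

\noindent
The case $Z=\emptyset$ is the theorem of Kalai and Meshulam~\cite{KM05}. Nerves of convex sets in $\R^d$ are $d$-Leray~\cite{Weg75}, and we obtain the following strengthening of Lov\'asz's colourful Helly theorem.

\begin{corollary}\label{corH}
Let $\mathcal{F}_1,\ldots,\mathcal{F}_{d+1}$ be finite families of convex sets in $\R^d$ such that $C_1\cap\cdots\cap C_{d+1}\neq\emptyset$ for all choices $C_i\in\mathcal{F}_i$. Then, for every such choice, there is $j$ such that $C_1\cap\cdots\cap C_{d+1}$ meets $\bigcap\mathcal{F}_j$.
\end{corollary}

\noindent
Arocha et al.~\cite{AB+09} proved that at least one choice has this property. Kim and Lew~\cite{KL24} extended results of that type to collapsible and Leray complexes. Other recent extensions of Theorem~\ref{thmB} can be found in~\cite{BKZ26,BP26,Pol26}.

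The proofs are in Section~\ref{Sproof}. The idea of applying Sperner's lemma to the optimal vertices of a parametric linear program comes from~\cite{MMSS17}. We add the anchors, a parametrization by chains of flats, and a bonus term in the objective that accounts for the passage from single colours to pairs. Free resolutions were used for the colourful Helly theorem by Fl{\o}ystad~\cite{Flo11}, and the link between colourful simplices and Nash equilibria is studied in~\cite{MS18}.

Two questions are left open. We do not decide whether the search problems for Theorems~\ref{thmVC} and~\ref{thmMD} are polynomial or PPAD-hard. Nor do we obtain a deterministic polynomial algorithm for Theorem~\ref{thmB}.

\section{Proofs}\label{Sproof}

\subsection{Proof of Theorem~\ref{thmG}}\label{SproofG}
Number the colours so that the elements of $B$ come last. Let $E=\S_{[N]}$, let $A$ be the matrix with columns $(v,1)$ for $v\in E$, and let
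$$\Lambda=\{\lambda\in\R^E:\ \lambda\geq0,\ A\lambda=(\zero,1)\}.$$
We look for a vertex of the polytope $\Lambda$ with independent support. For a flat $F$ of rank at most $d-1$, put $W_F=V_F\cup\S_{[N]\setminus F}$. By (i), some point of $\Lambda$ is supported in $W_F$.

\subsubsection*{Constants}
Choose an integer $D\geq1$ with two properties. The non-zero coordinates of the vertices of $\Lambda$ are at least $1/D$. Whenever $d+1$ columns of $A$ are linearly independent, every column is a combination of them with coefficients of absolute value at most $D$. Set
$$\delta=\frac1{4N},\qquad \rho=8N\bigl(1+(d+1)ND^2\bigr),\qquad R=D(\rho+8N),\qquad G=dR+\rho .$$
Call a vector of $\Z^E$ {\em short} if its entries are at most $G$ in absolute value.

Consider a set $Q\subseteq E$ and a list of at most $d$ short vectors. If some non-zero $z\in\ker A$ is supported in $Q$ and orthogonal to the list, select one such $z$. Finitely many vectors are selected. Hence there are $\gamma\in(0,1]^E$ and $\kappa>0$ such that
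\begin{equation}\label{eq:generic}
|(\gamma+\delta b)\cdot z|\geq\kappa\|z\|_\infty\qquad\mbox{for all selected $z$ and all short $b$.}
\end{equation}
Finally, put $L=(N+2)G$, and choose $\eta$ to be the inverse of a positive integer, with
\begin{equation}\label{eq:eta}
\eta\leq\delta\qquad\mbox{and}\qquad 2LND\eta<\min(\kappa,1/D).
\end{equation}

\subsubsection*{A parametric linear program}
Let $\Delta$ be the standard simplex in $\R^N$. For $p\in\Delta$ and $t\in\R$, let $F_t=\cl\{j:p_j\geq t\}$. For $r=1,\ldots,d+1$, let $t_r\geq 0$ be the largest $t$ with $\rk F_t\geq r$, and let $t_0=+\infty$. For $r\leq d$, the flat $F_t$ has rank $r$ exactly when $t_{r+1}<t\leq t_r$, and it is constant on that interval.

For a point $v$ of colour $j$, define
\begin{align*}
a_v(p)&=\mbox{length of }\{t\in(t_d,t_d+\delta):\ v\in W_{F_t}\},\\
\beta_v(p)&=\mbox{length of }\{t\in(t_d-\delta,t_d):\ \rk F_t=d\mbox{ and }j\notin F_t\},\\
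\pi_v(p)&=\max\bigl(0,\ \delta-d\,a_v(p)\bigr).
\end{align*}
The cost of $v$ consists of a penalty, a bonus and a perturbation:
$$c_v(p)=R\,\pi_v(p)-\rho\,\beta_v(p)+\gamma_v .$$
Let $\lambda(p)$ be a vertex of $\Lambda$ minimizing $c(p)\cdot\lambda$. We need three properties of the costs.

First, $F_t$ takes at most $d$ values on $(t_d,t_d+\delta)$. One of them, say $F$, is taken on an interval of length at least $\delta/d$, so $\pi_v(p)=0$ for all $v\in W_F$. Therefore
\begin{equation}\label{eq:opt}
c(p)\cdot\lambda(p)\leq1 .
\end{equation}

Second, suppose that $\|p-p'\|_\infty\leq\eta$. Then $t_d$ differs by at most $\eta$ at the two points, and the flats $F_t$ agree outside a set of values of $t$ of length at most $N\eta$. Thus $a_v$ and $\beta_v$ differ by at most $(N+2)\eta$, and
\begin{equation}\label{eq:lip}
\|c(p)-c(p')\|_\infty\leq L\eta .
\end{equation}

Third, the costs depend on few real parameters. Put $s_r=\min(t_r-t_d,\delta)$ for $r=0,\ldots,d$, so that $s_0=\delta$ and $s_d=0$. Put also $\sigma=\min(t_d-t_{d+1},\delta)$. Each $a_v(p)$ is the sum of some of the differences $s_r-s_{r+1}$. Moreover, $\beta_v(p)$ equals $\sigma$ if the colour of $v$ is outside $F_{t_d}$, and equals $0$ otherwise. Consequently, for each $p$ there are short vectors $b_0,\ldots,b_d$ such that
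\begin{equation}\label{eq:param}
c(p)=\gamma+\delta b_0+\sum_{r=1}^{d-1}s_rb_r+\sigma b_d .
\end{equation}
If $\sigma=\delta$, we can take $b_d=0$, since $b_0+b_d$ is then short as well.

\subsubsection*{Labels}
Suppose that the support of $\lambda(p)$ is not independent. If it contains two points of the same colour, let $\ell(p)$ be the least such colour. Otherwise its colours contain a circuit of $M$, and we let $\ell(p)$ be the least element of such a circuit. In the second case $\ell(p)\notin B$, because $B$ is independent and comes last. We claim that
\begin{equation}\label{eq:label}
p_{\ell(p)}<t_d+\delta .
\end{equation}
Indeed, if not, then $j=\ell(p)$ belongs to $F_t$ for all $t\in(t_d,t_d+\delta)$. By (ii), the union of the sets $V_{F_t}$ over this interval is a colourful subset of $\S_B$. In both cases of the definition of $\ell(p)$, the support of $\lambda(p)$ therefore has a point $v$ of colour $j$ outside this union. For this point, $a_v(p)=0$ and $\pi_v(p)=\delta$. Hence $c(p)\cdot\lambda(p)\geq R\delta/D-\rho\delta=2$, contradicting~\eqref{eq:opt}.

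We now label the grid $\Delta\cap\eta\Z^N$, reading indices modulo $N$. Shifting the labels by one is the usual way of obtaining Scarf's form of Sperner's lemma~\cite{Sca67}.
\begin{itemize}
\item If $p$ has a zero coordinate, choose $j$ with $p_j=0<p_{j+1}$, and give $p$ the label $j+1$.
\item If $p>0$ and the support of $\lambda(p)$ is not independent, give $p$ the label $\ell(p)+1$.
\item If $p>0$ and the support of $\lambda(p)$ is independent, give $p$ the label $1$ and call it {\em successful}.
\end{itemize}
The label of $p$ always indexes a positive coordinate of $p$. By Sperner's lemma for Kuhn's triangulation, there is a set $T$ of $N$ grid points that have distinct labels and are within distance $\eta$ of each other in the maximum norm. We show that $T$ contains a successful point, which proves the theorem.

\subsubsection*{Counting}
Assume that $T$ has no successful point. Let $T^+$ consist of the points of $T$ with positive coordinates, and let $Y=\ell(T^+)$. If a colour $j$ is not in $Y$, then the $j$th coordinate vanishes at some point of $T$, so it is at most $\eta$ at every point of $T$.

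Any point of $T$ has a coordinate $j^*$ of value at least $1/N=4\delta$. Thus $j^*\in Y$. From now on, $p$ is a point of $T^+$ with $\ell(p)=j^*$, and $F_t$, $t_r$, $\sigma$ refer to this point. We have $p_{j^*}\geq3\delta$, and~\eqref{eq:label} gives $t_d>2\delta$. Hence
\begin{equation}\label{eq:top}
\{j:p_j\geq t_d\}\subseteq Y,\qquad\mbox{and in particular}\qquad\rk Y\geq d .
\end{equation}

Let $\bar\lambda$ be the average of the vertices $\lambda(p')$ for $p'\in T^+$. Let $Q$ be its support, and let $J\supseteq Y$ be the set of colours occurring in $Q$. Let $Y_1$ consist of the colours in $Y$ that occur at least twice in $Q$, so that $|Q|\geq|J|+|Y_1|$. Each element of $Y\setminus Y_1$ is the least element of a circuit contained in $J$, and is thus spanned by larger elements of $J$. Deleting all of these elements from $J$ does not lower its rank, so $|J|\geq\rk J+|Y\setminus Y_1|$. Altogether,
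\begin{equation}\label{eq:count}
|Q|\geq\rk J+|Y| .
\end{equation}

We next bound $|Q|$ from above. By~\eqref{eq:lip}, the cost $c(p)\cdot\bar\lambda$ exceeds the minimum of $c(p)$ over $\Lambda$ by at most $2L\eta$. The coordinates of $\bar\lambda$ on $Q$ are at least $1/(ND)$. Let $z\in\ker A$ be a non-zero vector whose negative entries all lie in $Q$. Then $\bar\lambda+z/(ND\|z\|_\infty)\in\Lambda$, and~\eqref{eq:eta} gives
\begin{equation}\label{eq:near}
c(p)\cdot z\ \geq\ -2LND\eta\,\|z\|_\infty\ >\ -\min(\kappa,1/D)\,\|z\|_\infty .
\end{equation}
Let $A_Q$ be the submatrix of $A$ formed by the columns in $Q$. If $\dim\ker A_Q>d$, then some selected vector $z$ is supported in $Q$ and orthogonal to the vectors $b_1,\ldots,b_d$ of~\eqref{eq:param}. By~\eqref{eq:generic}, we have $|c(p)\cdot z|\geq\kappa\|z\|_\infty$, so one of $z$ and $-z$ violates~\eqref{eq:near}. If $\sigma=\delta$, the same argument needs only $b_1,\ldots,b_{d-1}$. Therefore
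\begin{equation}\label{eq:dim}
\dim\ker A_Q\leq d,\qquad\mbox{and}\qquad\dim\ker A_Q\leq d-1\ \mbox{ if }\sigma=\delta .
\end{equation}

Suppose first that $t_{d+1}>\eta$. Then $Y$ contains $\{j:p_j\geq t_{d+1}\}$ and has rank at least $d+1$. By~\eqref{eq:count}, we have $|Q|\geq2d+2$. Since $A$ has $d+1$ rows, this contradicts~\eqref{eq:dim}.

Suppose now that $t_{d+1}\leq\eta$. Then $\sigma=\delta$, and $H=F_{t_d}$ has rank $d$. From~\eqref{eq:top},~\eqref{eq:count} and~\eqref{eq:dim} we get
$$2d\ \leq\ \rk J+|Y|\ \leq\ |Q|\ \leq\ \operatorname{rank}A_Q+d-1\ \leq\ 2d .$$
So $\rk J=d$ and $\operatorname{rank}A_Q=d+1$. By~\eqref{eq:top}, the set $J$ spans $H$, and hence $J\subseteq H$. No point of $Q$ receives a bonus, so the costs on $Q$ are positive. As $c(p)\cdot\bar\lambda\leq1+2L\eta\leq2$, these costs are at most $2ND$.

Since $M$ has rank greater than $d$, there is a point $u$ whose colour is outside $H$. It satisfies $\pi_u(p)=0$ and $\beta_u(p)=\delta$. Expressing the column of $u$ in a basis of columns from $Q$ gives $z\in\ker A$ with $z_u=1$ and $\|z\|_\infty\leq D$, having at most $d+1$ other non-zero entries, all in $Q$. Then
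$$c(p)\cdot z\ \leq\ 1-\rho\delta+2(d+1)ND^2\ =\ -1,$$
which contradicts~\eqref{eq:near}.\qed

\subsection{Proof of Theorem~\ref{thmA} and Corollary~\ref{corD}}\label{SproofA}
We apply Theorem~\ref{thmG} with $N=d+1$, the free matroid, and $B=[d+1]$. The flats of rank at most $d-1$ are the complements of the sets $I$ of at least two colours. An independent set of points extends to a transversal. For Theorem~\ref{thmA}, take $V_F=Z$ for all $F$.

For Corollary~\ref{corD}, we may assume that $\zero$ is not one of the points. Call a set $I$ of colours {\em acyclic} if $\zero\notin\conv(\S_I)$. Order the points of each colour. For each acyclic pair $P$, fix a colour as in the hypothesis, and let $v_P$ be its first point lying in $-K_P$. For $F=[d+1]\setminus I$, set
$$V_F=\{v_P:\ P\subseteq I,\ |P|=2\}\ \mbox{ if $I$ is acyclic},\qquad V_F=\emptyset\ \mbox{ otherwise.}$$
Condition (i) holds because $\zero\in\conv(\S_P\cup\{v_P\})$.

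We check that $V_F$ is colourful. Suppose that $P$ and $P'$ are pairs in an acyclic set $I$, and that $v_P$ precedes $v_{P'}$ in the same colour. Then $v_P\notin-K_{P'}$, so $v_P\in K_{P'}$. Thus $\cone(\S_I)$ contains both $v_P$ and $-v_P$, which is impossible.

Finally, subsets of acyclic sets are acyclic. For nested flats, one of the two assigned sets therefore contains the other, and (ii) holds.\qed

\begin{remark}\label{remMD}
The hypothesis of Theorem~\ref{thmMD} implies that of Corollary~\ref{corD}. Let $P$ be an acyclic pair, and let $y$ be a linear form that is positive on $K_P\setminus\{\zero\}$. Among the colours contained in $K_P\setminus\{\zero\}$, choose two, $i$ and $j$, with the largest values of $m_l=\min_{\S_l}y$. Let $k$ be the colour that Theorem~\ref{thmMD} associates with $i$ and $j$. The corresponding scalars $t$ are non-zero, so $\S_k\subseteq K_P\cup(-K_P)$. If they were all positive, then $\S_k$ would lie in $K_P\setminus\{\zero\}$ and $m_k>\min(m_i,m_j)$, against the choice of $i$ and $j$. Hence $\S_k$ meets $-K_P$. In particular, Theorem~\ref{thmMD} follows with no separate treatment of degenerate configurations.
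\end{remark}

\subsection{Proof of Theorem~\ref{thmC}}
We use the following standard fact. Given $1/\eta$ in binary and a circuit computing a Sperner labelling of $\Delta\cap\eta\Z^N$, finding a fully labelled simplex of Kuhn's triangulation is in PPAD; see~\cite{Pap94} and the proof of~\cite[Proposition~2.2]{EY10}. For membership, it therefore suffices to compute the labelling of Section~\ref{SproofG} in polynomial time.

After a common scaling, the points have integer coordinates. Let $\alpha\geq1$ bound the absolute values of the entries of $A$, and number the points of $E$ from $1$ to $m$. By Cramer's rule, we can take $D=(d+1)!\,\alpha^{d+1}$. We can also take the selected vectors to be integral, with entries at most $\Theta=m!\max(\alpha,G)^m$ in absolute value.

Put $\varepsilon=\delta/(4\Theta)$, and let the $i$th entry of $\gamma$ be $\varepsilon^i$. For a selected vector $z$, considering its first non-zero entry gives
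$$\varepsilon^m/2\leq|\gamma\cdot z|\leq\delta/2 .$$
Since $\delta b\cdot z$ is an integer multiple of $\delta$, inequality~\eqref{eq:generic} holds with $\kappa=\varepsilon^m/(2\Theta)$. The selected vectors need not be computed. All the constants, including $\eta$, thus have polynomial bit size.

At a grid point $p$, at most $d$ of the sets $V_F$ are needed. The sets defined in Section~\ref{SproofA} can be computed by linear programming, and so can an optimal vertex $\lambda(p)$. The labelling is therefore computable in polynomial time, and every fully labelled simplex has a successful vertex. Together with Remark~\ref{remMD}, this proves (b) and the membership in (a). The same reduction applies to Theorem~\ref{thmG} whenever the rank function and the map $F\mapsto V_F$ are computable in polynomial time.

For hardness, recall that finding a Nash equilibrium of a two-player game is PPAD-complete~\cite{CDT09}. By the standard symmetrization, so is finding a symmetric equilibrium of a symmetric two-player game. Subtracting the payoffs from a large constant, we may describe such a game by a positive cost matrix $U$. Consider the configuration~\eqref{eq:nash}. From a colourful simplex containing $\zero$, linear programming gives $w,\xi\in\R^d_{\geq0}$ and $\tau\geq0$, not all zero, such that
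$$U\xi=w+\tau\one\qquad\mbox{and}\qquad w_i\xi_i=0\quad(i=1,\ldots,d).$$
If $\xi=0$, then $w=0$ and $\tau=0$, which is excluded. Every $i$ in the support of $\xi$ minimizes $(U\xi)_i$. Hence $\xi/\sum_i\xi_i$ is a symmetric equilibrium.\qed

\subsection{Proof of Theorem~\ref{thmH}}
We may delete the loops of $M$. We may also assume that $M$ has rank greater than $d$, since otherwise $\tau=Z$ works. Suppose that the conclusion fails. Then
$$Q_F=(V\setminus F)\cup Z$$
is a non-face of $X$ for every flat $F$ of rank at most $d$. In particular, $V$ is a non-face.

Take the minimal multigraded free resolution of the Stanley--Reisner ideal of $X$, and set all variables equal to $1$. This gives an augmented chain complex $C$ of vector spaces, in which each basis element $x$ has a non-face $Q(x)$ as its multidegree. We use two standard properties; see~\cite[Chapter~1]{MS05}.
\begin{itemize}
\item For each non-face $Q$, the basis elements with $Q(x)\subseteq Q$ span an acyclic augmented subcomplex $C^Q$, namely the part of the resolution in degree $Q$.
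\item By Hochster's formula, a basis element $x\in C_f$ requires non-zero reduced homology of $X[Q(x)]$ in dimension $|Q(x)|-f-2$. As $X$ is $d$-Leray, $|Q(x)|\leq d+1+f$.
\end{itemize}

Order $V$ so that $Z$ comes last. For a non-face $Q$, let $Y(Q)$ be the set of least elements of the circuits of $M$ contained in $Q$. This set is non-empty, is disjoint from $Z$, and increases with $Q$. Each of its elements is spanned by larger elements of $Q$, so
$$|Q|\geq\rk Q+|Y(Q)|\geq2\rk Y(Q).$$
It follows that $\rk Y(Q(x))\leq d$ for every basis element $x\in C_f$ with $f\leq d$.

Let $\Omega$ be the order complex of the flats of ranks $1,\ldots,d$. It has dimension $d-1$. For a basis element $x$ of degree at most $d$, let $\Omega(x)$ be the subcomplex induced by the closures of the non-empty subsets of $Y(Q(x))$. It is a cone with apex $\cl Y(Q(x))$, and it contains $\Omega(x')$ whenever $x'$ occurs in the boundary of $x$. By the acyclic carrier lemma, there is an augmentation-preserving chain map $\varphi$ from $C_{\leq d}$ to the chains of $\Omega$ such that $\varphi(x)$ is supported in $\Omega(x)$.

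In the other direction, let $\omega$ be a simplex of $\Omega$ with smallest flat $F$, and assign to it the acyclic complex $C^{Q_F}$. The faces of $\omega$ are assigned subcomplexes of $C^{Q_F}$. So there is an augmentation-preserving chain map $g$ from the chains of $\Omega$ to $C$ with $g(\omega)\in C^{Q_F}$.

Let $h=\varphi\circ g$. The image under $g$ of a reduced cycle of $\Omega$ bounds in $C=C^V$, and the bounding chain has degree at most $d$. Hence $h$ vanishes on reduced homology, and its Lefschetz number is $1$. By the Hopf trace formula, some simplex $\omega$ occurs with a non-zero coefficient in $h(\omega)$. Let $F$ be its smallest flat. Every flat occurring in $h(\omega)$ contains an element of $Y(Q_F)$, and $Y(Q_F)\subseteq V\setminus F$. Thus $F$ does not occur in $h(\omega)$, a contradiction.\qed

\medskip
\noindent
Corollary~\ref{corH} is the case where $X$ is the nerve, $M$ is the partition matroid of the $d+1$ families, and $Z=\{C_1,\ldots,C_{d+1}\}$. The inequality $\rk(V\setminus\tau)\leq d$ then says that $\tau$ contains a whole family.

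\section{Related results}

\subsection{From pairs to triples}
Pairs cannot be replaced by triples in Theorem~\ref{thmA}, even without anchors. In fact, under the condition on triples, the existence of a colourful simplex containing $\zero$ becomes hard to decide.

\begin{proposition}
Given $d+1$ rational colours in $\R^d$, of which $d-1$ contain $\zero$ in their convex hull, it is NP-complete to decide whether some colourful simplex contains $\zero$.
\end{proposition}

\begin{proof}
Membership in NP is clear. Let $a_1,\ldots,a_n$ be an instance of the partition problem, and put $d=n+1$. For $j\leq n$, let $\S_j=\{e_j+a_je_d,\ e_j-a_je_d,\ -e_j\}$, whose convex hull contains $\zero$. Let each of the last two colours consist of the point $-(e_1+\cdots+e_n)$.

In a colourful convex combination equal to $\zero$, let $\tau$ be the total weight of the last two colours. The $j$th coordinate shows that colour $j$ has weight $\tau$. So $\tau>0$, and the point $-e_j$ is not used. The last coordinate then gives signs with $\sum_j\pm a_j=0$. Conversely, such signs give a colourful simplex containing $\zero$.
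\end{proof}

\subsection{The half-space condition}
Meunier and Deza~\cite{MD} gave a second sufficient condition, for points that are in general position together with $\zero$. For every colourful set $T$ of $d$ points missing colour $j$, and every $i\neq j$, it asks that $\S_i\cup\S_j$ meet the open half-space $H^+(T)$ that is bounded by $\aff(T)$ and contains $\zero$. This is the condition under which their algorithm runs. We do not know whether the corresponding search problem is in PPAD, but we can give a lower bound. Recall that a {\em P-matrix} is a square matrix whose principal minors are positive.

\begin{proposition}\label{propP}
The linear complementarity problem for P-matrices reduces in polynomial time to finding a colourful simplex containing $\zero$ under the half-space condition, with at most two points of each colour.
\end{proposition}

\begin{proof}
Given a $d\times d$ P-matrix $U$ and a vector $q$, we look for $w,\xi\geq0$ with $w-U\xi=q$ and $w_i\xi_i=0$ for all $i$. List the vectors $e_1,-U_1,\ldots,e_d,-U_d,-q$ as $u_1,\ldots,u_{2d+1}$, and put
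$$u'_k=u_k+\theta(k,k^2,\ldots,k^d),\qquad u'_0=\zero .$$
The affine determinant of any $d+1$ of the points $u'_k$ is a polynomial in $\theta$ with a Vandermonde determinant as leading coefficient. So we can choose a small $\theta>0$ of polynomial bit size such that these points are in general position, and such that each non-zero determinant of $d$ of the vectors $u_k$ keeps its sign.

Let $\S_i=\{u'_{2i-1},u'_{2i}\}$ for $i\leq d$, and let $\S_{d+1}=\{\varepsilon x\}$ with $x=u'_{2d+1}$. Each affine determinant involving $\varepsilon x$ is a non-zero affine function of $\varepsilon$, so general position holds for small $\varepsilon>0$. We show that, for small $\varepsilon$, the colour missing from $T$ always meets $H^+(T)$. Write $H^+(T)=\{y<1\}$, where $y$ is the linear form equal to $1$ on $T$.

If $T$ misses colour $d+1$, then $y$ does not depend on $\varepsilon$, and $y(\varepsilon x)<1$ for small $\varepsilon$. Otherwise $T=T_0\cup\{\varepsilon x\}$ misses a colour $j\leq d$. Let $\nu$ be the linear form $\det(T_0,\cdot)$. The determinant of the matrix with columns $-U_i$ for $i\in I$ and $e_i$ for $i\notin I$ has sign $(-1)^{|I|}$. Hence $\nu$ takes opposite signs on the two points of $\S_j$, and one of them, say $u$, satisfies $\nu(u)/\nu(x)<0$. If $y_0$ is a fixed linear form equal to $1$ on $T_0$, then
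$$y(u)=y_0(u)+\bigl(1-\varepsilon y_0(x)\bigr)\frac{\nu(u)}{\varepsilon\,\nu(x)},$$
which is less than $1$ for small $\varepsilon$. By Cramer's rule, one $\varepsilon$ of polynomial bit size meets all these requirements.

A colourful simplex containing $\zero$ expresses $-x$ as a positive combination of one point from each of $\S_1,\ldots,\S_d$. By Cramer's rule and the choice of $\theta$, the vector $q$ is a non-negative combination of the corresponding unperturbed vectors. This solves the complementarity problem.
\end{proof}

\noindent
A polynomial algorithm under the half-space condition would therefore solve simple stochastic games in polynomial time~\cite{GR05}.

\subsection{Tverberg partitions starting from a given partition}
Through Sarkaria's construction~\cite{Sar92}, the anchors give some control on how a Tverberg partition differs from an arbitrary initial partition.

\begin{corollary}
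Let $X_1,\ldots,X_r$, with $r\geq 2$, be a partition of $(r-1)(d+1)+1$ points of $\R^d$. There is a partition $X'_1,\ldots,X'_r$ of the same points with $\bigcap_c\conv(X'_c)\neq\emptyset$ such that, for each $c$, no point of $X'_c\setminus X_c$ lies in $\conv(X_c)$.
\end{corollary}

\begin{proof}
Let $w_1,\ldots,w_r$ span $\R^{r-1}$ and sum to zero. To each point $x$, associate the colour $\S_x$ consisting of the vectors $(x,1)\otimes w_c$ for which $x\in X_c$ or $x\notin\conv(X_c)$. Its anchor is the vector with $x\in X_c$. Let $Z$ be the transversal of anchors.

Each vector $(x,1)\otimes w_c$ omitted from $\S_x$ is a convex combination of anchors. Since the $r$ vectors $(x,1)\otimes w_c$ sum to zero, we have $\zero\in\conv(Z\cup\S_x)$. Theorem~\ref{thmA}, in dimension $(r-1)(d+1)$, gives a transversal with a convex combination equal to $\zero$. Let $\lambda_x$ be its weights, and put $x$ in $X'_c$ if the transversal uses $(x,1)\otimes w_c$. The sums $\sum_{x\in X'_c}\lambda_x(x,1)$ are then equal for all $c$ and non-zero, so the convex hulls of the parts have a common point.
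\end{proof}

\end{document}
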